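\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{repA}{Theorem \ref{thmmain}}
\newtheorem*{repB}{Theorem \ref{thmspanning}}
\newtheorem*{repC}{Theorem \ref{thmsolvable}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gtop}{\gamma_c^{\mathrm{top}}}

\title{Rho invariants and the concordance crosscap number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

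\begin{abstract}
The known lower bounds for the concordance crosscap number stay below a universal constant on knots of $4$-genus one. We show that the invariant itself does not: there are algebraically slice knots that bound both a punctured torus and a M\"obius band in the $4$-ball and have arbitrarily large concordance crosscap number, even in the topological category. The obstruction is an inequality between nonorientable surfaces and Atiyah-Patodi-Singer rho invariants of arbitrary unitary representations. We also prove that, among knots bounding M\"obius bands in the $4$-ball, the concordance crosscap number is unbounded on every term of the solvable filtration.
\end{abstract}
\maketitle

\section{Introduction}

Given a knot $K$ in $S^3$, its \emph{crosscap number} $\gamma_3(K)$ is the least first Betti number of a connected nonorientable surface in $S^3$ with boundary $K$. Allowing smooth surfaces in the $4$-ball gives an invariant $\gamma_4(K)$. Between the two lies the \emph{concordance crosscap number} $\gamma_c(K)$ of Zhang \cite{zhang}, the minimum of $\gamma_3$ over the concordance class of $K$. These are the nonorientable versions of the genus $g_3$, the $4$-genus $g_4$ and the concordance genus $g_c$. Adding a crosscap to a surface shows that
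\[\gamma_4(K)\le 2g_4(K)+1,\qquad \gamma_c(K)\le 2g_c(K)+1 .\]

In the orientable setting, Casson and Nakanishi showed that $g_c$ can exceed $g_4$, and Livingston found algebraically slice knots with $g_4=1$ and $g_c$ arbitrarily large (see \cite{livgenus}). This paper settles the corresponding problem for crosscaps: \emph{is $\gamma_c$ bounded by a function of $g_4$, or at least by a function of $g_4$ and $\gamma_4$?} A large concordance genus does not help here, since every $(2,m)$-torus knot bounds a M\"obius band in $S^3$.

The first lower bounds for $\gamma_c$, due to Zhang \cite{zhang} and Livingston \cite{livcrosscap}, obstruct the value $1$. Jabuka's rational Witt span \cite{jabuka} is a lower bound that never exceeds $3$. The strongest result so far is due to Yanagida \cite{yanagida}: if $F$ is a nonorientable spanning surface for $K$ with boundary slope $2m$, then the Levine-Tristram signature satisfies
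\begin{equation}\label{eqyanagida}
\Big|\sigma_K(e^{i\theta})-\sigma_K(-e^{i\theta})-m\Big(1-\frac{2\theta}{\pi}\Big)\Big|<b_1(F),\qquad 0<\theta<\pi .
\end{equation}
He deduces that $\gamma_c-\gamma_4$ is unbounded, using connected sums of torus knots, which have large $4$-genus. If $g_4(K)=1$, then $|\sigma_K|\le 2$ outside a finite set, so \eqref{eqyanagida} cannot show that $\gamma_c(K)>5$. Moreover, all of these bounds are vacuous for algebraically slice knots.

Our main result answers the question in the negative. We write $\gtop\le\gamma_c$ for the version of the invariant defined with locally flat concordances, and $\sigma(J)=\sigma_J(-1)$ for the classical signature.

\begin{repA}
To every knot $J$ one can associate an algebraically slice knot $K_J$ with
\[g_4(K_J)\le 1,\qquad \gamma_4(K_J)=1,\qquad \gtop(K_J)\ge \tfrac23\,|\sigma(J)|-1 .\]
\end{repA}

In particular, $\gamma_c$ is not bounded by any function of $g_4$, $\gamma_4$ and the algebraic concordance class.

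The obstruction is a nonabelian counterpart of \eqref{eqyanagida}. Let $M_K$ be the $0$-surgery on $K$, and let $w\colon\pi_1(M_K)\to\{\pm1\}$ send the meridian $\mu$ to $-1$. For a unitary representation $\alpha$ of $\pi_1(M_K)$, consider the difference of Atiyah-Patodi-Singer rho invariants
\begin{equation}\label{eqdelta}
\delta(K,\alpha):=\rho_{\alpha\otimes w}(M_K)-\rho_\alpha(M_K).
\end{equation}
When $\alpha$ is $1$-dimensional, this is the difference of signatures in \eqref{eqyanagida}.

\begin{repB}
For $i=0,1$, let $F_i$ be a connected nonorientable spanning surface for a knot $K_i$, and let $\alpha_i\colon\pi_1(M_{K_i})\to U(n)$ be a representation. Suppose that $F_0$ and $F_1$ have the same boundary slope, and that $\alpha_0(\mu)=\alpha_1(\mu)$ has neither $1$ nor $-1$ as an eigenvalue. Then
\[|\delta(K_0,\alpha_0)-\delta(K_1,\alpha_1)|\le n\,\big(b_1(F_0)+b_1(F_1)-1\big).\]
\end{repB}

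We apply this with a single surface and two representations, so that the unknown boundary slope plays no role. The proof uses Toffoli's cut-and-paste formula \cite{toffoli}, together with a reflection of the normal bundle of the surface. For abelian representations, differences such as \eqref{eqdelta} were used to study nonorientable surfaces by Levine, Ruberman and Strle \cite{lrs}. The representations in Theorem~\ref{thmmain} are metabelian, of the type introduced by Casson and Gordon \cite{cg} and studied through eta invariants by Letsche \cite{letsche} and Friedl \cite{friedl}. The idea of using them to distinguish algebraically concordant satellites goes back to Litherland \cite{litherland}; see also \cite{hkl}.

If we give up control of the orientable $4$-genus, a different argument gives examples arbitrarily deep in the solvable filtration of Cochran, Orr and Teichner \cite{cot}.

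\begin{repC}
For all integers $h,N\ge1$ there is an $(h)$-solvable knot $K$ with $\gamma_4(K)=1$ and $\gtop(K)\ge N$.
\end{repC}

\begin{remark*}
Knots are oriented, and $-K$ is the reversed mirror image of $K$. Concordances are only assumed to be locally flat. The surfaces giving our upper bounds for $g_4$ and $\gamma_4$ are smooth.
\end{remark*}

\subsubsection*{Outline of the paper}
Section~2 collects the facts we need about rho invariants. In Section~3 we bound their differences in terms of nonorientable surfaces and prove Theorem~\ref{thmspanning}. Section~4 contains the construction of the knots $K_J$ and the proof of Theorem~\ref{thmmain}. In Section~5 we prove Theorem~\ref{thmsolvable}.

\section{Rho invariants and their gluing properties}

Section~\ref{ssrho} fixes conventions for the rho invariant. In Section~\ref{sscut} we state the cut-and-paste formula, and in Section~\ref{sssat} we apply it to satellite knots.

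\subsection{Conventions on the rho invariant}\label{ssrho}

We use the same letter for a representation $\alpha\colon\pi_1(Y)\to U(n)$ and for the associated flat bundle. If $Y$ is a closed oriented $3$-manifold, the rho invariant $\rho_\alpha(Y)\in\mathbb R$ of \cite{aps} depends only on the oriented diffeomorphism type of $(Y,\alpha)$. It is additive under direct sums and changes sign with the orientation. If $Y=\partial W$ and $\alpha$ extends over $W$, then
\begin{equation}\label{eqaps}
\rho_\alpha(Y)=n\,\sigma(W)-\sigma_\alpha(W),
\end{equation}
where $\sigma_\alpha$ is the twisted signature. This also holds for topological $W$. Indeed, $W$ becomes smoothable after connected sum with a closed simply connected $4$-manifold \cite[Chapter~8]{fq}, and this operation does not change the right-hand side.

If $J$ is a knot and $\alpha\colon\pi_1(M_J)\to U(1)$ sends the meridian to $\omega\ne1$, then
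\begin{equation}\label{eqlt}
\rho_\alpha(M_J)=-\sigma_J(\omega);
\end{equation}
see for instance \cite[(1.2)]{toffoli}.

\subsection{Cutting along a surface}\label{sscut}

Let $X$ be a compact oriented $3$-manifold with boundary $\Sigma$ and a flat unitary bundle $\alpha$. The kernel $V_X^\alpha$ of the map $H_1(\Sigma;\alpha)\to H_1(X;\alpha)$ is Lagrangian for the intersection form. We write $V_X$ in the case of untwisted complex coefficients.

The Maslov index $\tau(L_1,L_2,L_3)$ of three Lagrangians is the signature of a Hermitian form on $(L_1+L_2)\cap L_3$. It vanishes when two of the Lagrangians agree, and it satisfies
\begin{equation}\label{eqtau}
|\tau(L_1,L_2,L_3)|\le\tfrac12\dim H_1(\Sigma;\alpha).
\end{equation}
The next result is \cite[Theorem~3.9]{toffoli}. It rests on Wall's non-additivity theorem \cite{wall}, and related formulas are due to Bunke \cite{bunke} and to Kirk and Lesch \cite{kl}.

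\begin{theorem}[Toffoli]\label{thmcut}
Let $X_0,X_1,X_2$ be compact oriented $3$-manifolds with $\partial X_1=-\partial X_0=-\partial X_2=\Sigma$, a connected surface. Suppose that they carry flat $U(n)$-bundles, all denoted by $\alpha$, which are identified over $\Sigma$. Then
\[\begin{split}
\rho_\alpha(X_1\cup X_2)={}&\rho_\alpha(X_1\cup X_0)+\rho_\alpha(-X_0\cup X_2)\\
&+\tau(V^\alpha_{X_0},V^\alpha_{X_1},V^\alpha_{X_2})-n\,\tau(V_{X_0},V_{X_1},V_{X_2}).
\end{split}\]
\end{theorem}

\begin{remark}\label{remtorus}
If $\Sigma$ is a torus and the holonomy along some curve in $\Sigma$ does not have $1$ as an eigenvalue, then $\alpha|_\Sigma$ is a sum of nontrivial flat line bundles. In this case $H_*(\Sigma;\alpha)=0$, and the twisted Maslov index is zero.
\end{remark}

\subsection{Satellite knots}\label{sssat}

We write $X_K$ for the exterior of a knot $K$. Let $R$ be a knot or link and let $\eta$ be an unknotted curve in its complement. The satellite $R(\eta,J)$ is obtained by replacing a tubular neighborhood $\nu(\eta)$ with $X_J$, so that the longitude of $J$ corresponds to the meridian of $\eta$, and the meridian of $J$ to the longitude of $\eta$. The following is a version of Litherland's formula \cite{litherland}.

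\begin{lemma}\label{lemsat}
Let $K=R(\eta,J)$ be a knot, and let $\alpha\colon\pi_1(M_K)\to U(n)$ have abelian image on $\pi_1(X_J)$. Suppose that the eigenvalues $\omega_1,\dots,\omega_n$ of the meridian of $J$ are different from $1$. Then the restriction of $\alpha$ to the complement of $X_J$ extends over $M_R$, and
\[\rho_\alpha(M_K)=\rho_\alpha(M_R)-\sum_{j=1}^n\sigma_J(\omega_j).\]
\end{lemma}

\begin{proof}
The longitude of $J$ has trivial holonomy, so the bundle extends over $\nu(\eta)$. Apply Theorem~\ref{thmcut} with $X_2=X_J$ and $X_0=\nu(\eta)$. The two new manifolds are $M_R$ and $M_J$. The twisted Maslov index vanishes by Remark~\ref{remtorus}, and the untwisted one vanishes because $V_{X_0}=V_{X_2}$. On $M_J$ the bundle is a sum of line bundles, so \eqref{eqlt} applies.
\end{proof}

\section{Nonorientable surfaces and rho invariants}

In Section~\ref{ssclosed} we prove an inequality for closed surfaces in closed $3$-manifolds. In Section~\ref{ssspanning} we deduce from it the inequality for spanning surfaces of knots.

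\subsection{Closed surfaces}\label{ssclosed}

\begin{theorem}\label{thmclosed}
Let $Y$ be a closed, connected, oriented $3$-manifold containing a closed, connected, nonorientable surface $F$. Let $w\colon\pi_1(Y)\to\{\pm1\}$ be given by the mod $2$ intersection number with $F$. For every representation $\alpha\colon\pi_1(Y)\to U(n)$, we have
\[|\rho_{\alpha\otimes w}(Y)-\rho_\alpha(Y)|\le n\,(1-\chi(F)).\]
\end{theorem}

\begin{proof}
Let $\nu$ be the normal line bundle of $F$, with its flat $O(1)$-structure. Identify a tubular neighborhood $N$ of $F$ with the unit interval bundle $p\colon N\to F$ of $\nu$. Its boundary $\Sigma$ is the orientation double cover of $F$, and so it is connected. Let $E$ be the closure of $Y\setminus N$.

The flat line bundle $w$ is obtained by gluing $p^*\nu$ over $N$ to the trivial bundle over $E$. At a point $v\in\Sigma$, the gluing identifies $1$ with the unit vector $v$. In particular, $\alpha$ and $\alpha\otimes w$ are identified over $E$. We apply Theorem~\ref{thmcut} to
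\[X_1=(E,\alpha),\qquad X_0=(N,\alpha),\qquad X_2=(N,\alpha\otimes w).\]
Since $V_{X_0}=V_{X_2}$, the untwisted Maslov index is zero, and we get
\begin{equation}\label{eqclosed}
\rho_{\alpha\otimes w}(Y)-\rho_\alpha(Y)=\rho_\beta(-N\cup N)+\tau(V^\alpha_{X_0},V^\alpha_{X_1},V^\alpha_{X_2}).
\end{equation}
Here $\beta$ equals $p^*(\alpha|_F)$ on the first copy of $N$ and $p^*(\alpha|_F\otimes\nu)$ on the second, and the two are glued over $v\in\Sigma$ by $x\mapsto x\otimes v$.

Let $r$ be the diffeomorphism of $-N\cup N$ that acts by $v\mapsto-v$ on both copies. It reverses orientation and satisfies $p\circ r=p$. Lift it to $\beta$ by the identity over the first copy and by $-1$ over the second. These lifts match along $\Sigma$, because $x\otimes(-v)=-(x\otimes v)$. Hence $r^*\beta\cong\beta$, and therefore $\rho_\beta(-N\cup N)=0$.

Finally, $H_0(\Sigma;\alpha)$ and $H_2(\Sigma;\alpha)$ have dimension at most $n$, so that
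\[\dim H_1(\Sigma;\alpha)\le 2n-n\chi(\Sigma)=2n\,(1-\chi(F)).\]
The result follows from \eqref{eqtau} and \eqref{eqclosed}.
\end{proof}

\begin{example}
The lens space $L(2k,1)$ contains a nonorientable surface with $\chi=2-k$ \cite{bw}, and its character of order two has rho invariant $\pm(k-1)$. With $\alpha$ trivial, equality holds in Theorem~\ref{thmclosed}.
\end{example}

\subsection{Spanning surfaces}\label{ssspanning}

Recall the invariant $\delta(K,\alpha)$ defined in \eqref{eqdelta}.

\begin{theorem}\label{thmspanning}
For $i=0,1$, let $F_i$ be a connected nonorientable spanning surface for a knot $K_i$, and let $\alpha_i\colon\pi_1(M_{K_i})\to U(n)$ be a representation. Suppose that $F_0$ and $F_1$ have the same boundary slope, and that $\alpha_0(\mu)=\alpha_1(\mu)$ has neither $1$ nor $-1$ as an eigenvalue. Then
\[|\delta(K_0,\alpha_0)-\delta(K_1,\alpha_1)|\le n\,\big(b_1(F_0)+b_1(F_1)-1\big).\]
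\end{theorem}

\begin{proof}
Form $Y=X_{K_0}\cup-X_{K_1}$ by identifying meridian with meridian and longitude with longitude. The representations agree on the common torus, so they define a representation $\alpha$ of $\pi_1(Y)$. As the slopes agree, $F_0$ and $F_1$ fit together into a closed nonorientable surface $F$ with $\chi(F)=2-b_1(F_0)-b_1(F_1)$. A meridian meets $F$ once, so the character dual to $F$ restricts to $w$ on both exteriors.

Now apply Theorem~\ref{thmcut}, taking for $X_0$ the solid torus of the $0$-surgery. All three untwisted Lagrangians are spanned by the longitude. By Remark~\ref{remtorus}, the twisted Maslov index vanishes for both $\alpha$ and $\alpha\otimes w$. Hence
\[\rho_\alpha(Y)=\rho_{\alpha_0}(M_{K_0})-\rho_{\alpha_1}(M_{K_1}),\]
and the same holds after tensoring with $w$. Subtracting the two equations gives
\[\rho_{\alpha\otimes w}(Y)-\rho_\alpha(Y)=\delta(K_0,\alpha_0)-\delta(K_1,\alpha_1),\]
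and Theorem~\ref{thmclosed} completes the proof.
\end{proof}

Taking $K_0=K_1$ and $F_0=F_1$, we obtain the form of the inequality that we shall use.

\begin{corollary}\label{corspanning}
Let $\alpha,\beta\colon\pi_1(M_K)\to U(n)$ be representations such that $\alpha(\mu)=\beta(\mu)$ has neither $1$ nor $-1$ as an eigenvalue. Then
\[|\delta(K,\alpha)-\delta(K,\beta)|\le n\,(2\gamma_3(K)-1).\]
\end{corollary}

\section{Knots of four-genus one}

In Section~\ref{ssmeta} we describe a family of metabelian representations and their behavior under concordance. In Section~\ref{ssconstr} we build the knots $K_J$. The lower bound for $\gtop(K_J)$ is proved in Section~\ref{sslower}.

\subsection{Metabelian representations}\label{ssmeta}

Let $X$ be the exterior of a knot $K$, or of a concordance $C\subset S^3\times[0,1]$. Denote the triple cyclic branched cover by $B_K$ or $B_C$. Let $\varphi\colon\pi_1(X)\to\Z$ be the abelianization, and set $\pi_3=\varphi^{-1}(3\Z)$. A character $\psi$ of the first homology of the branched cover restricts to a character of $\pi_3$. For $z\in U(1)$, define the $3$-dimensional unitary representation
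\[\alpha_{\psi,z}:=\operatorname{Ind}_{\pi_3}^{\pi_1(X)}\big(\psi\cdot z^{\varphi/3}\big).\]
Using the coset representatives $1,\mu,\mu^2$, one reads off the following properties.

\begin{enumerate}[(M1)]
\item The matrix $\alpha_{\psi,z}(\mu)$ does not depend on $\psi$, because $\psi(\mu^3)=1$. Its eigenvalues are the cube roots of $z$.
\item The subgroup $\pi_3$ acts by diagonal matrices. A loop $\gamma$ with $\varphi(\gamma)=3$ has eigenvalues $z\,\psi(\gamma_j)$, where $\gamma_1,\gamma_2,\gamma_3$ are its lifts.
\item The longitude acts trivially, as its lifts bound lifts of a Seifert surface.
\item We have $\alpha_{\psi,z}\otimes w\cong\alpha_{\psi,-z}$, since $3$ is odd.
\end{enumerate}

By (M3), these representations extend over the $0$-surgeries. The next two lemmas are standard in Casson-Gordon theory \cite{cg,friedl}. We include the proofs in the form we need.

\begin{leMMa}
\end{leMMa}
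\begin{lemma}\label{leminv}
Let $C$ be a concordance from $K$ to $K'$, let $\psi$ be a character of $H_1(B_C)$ whose order is a power of $2$, and let $z\in U(1)$ be transcendental. Then $\alpha=\alpha_{\psi,z}$ satisfies $\rho_\alpha(M_K)=\rho_\alpha(M_{K'})$.
\end{lemma}

\begin{proof}
Performing $0$-surgery along $C$ gives a homology cobordism $V$ from $M_K$ to $M_{K'}$, and $\alpha$ extends over $V$. By \eqref{eqaps}, it suffices to show that $H_*(V,M_K;\alpha)=0$, for then both intersection forms of $V$ vanish.

Choose a root of unity $\zeta\neq1$ of order a power of $2$ such that $\psi$ takes values in the powers of $\zeta$. Let $C_*$ be the chain complex of the triple cover of $(V,M_K)$ with coefficients in $\Z[\zeta][s^{\pm1}]$, twisted by $\psi\cdot s^{\varphi/3}$. Up to homotopy it is a finite free complex. By Shapiro's lemma, its specialization at $s=z$ computes $H_*(V,M_K;\alpha)$.

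The reduction of $C_*$ modulo $1-\zeta$ computes the $\F_2$-homology of the infinite cyclic cover of $(V,M_K)$. This homology is finitely generated over $\F_2[t^{\pm1}]$, where $t^3=s$. Moreover $t-1$ acts on it surjectively, because $H_*(V,M_K;\F_2)=0$. It is therefore finite, and the reduction is acyclic over $\F_2(s)$. The rank of a matrix cannot increase under reduction, so $C_*$ is acyclic over $\Q(\zeta)(s)$. As $z$ is transcendental, $s\mapsto z$ embeds this field in $\C$.
\end{proof}

\begin{lemma}\label{lemchar}
Let $K=K_1\#K_2$, and suppose that $H=H_1(B_{K_1})$ is a nontrivial $2$-group. For every concordance $C$ starting at $K$, there is a character of $H_1(B_C)$, of order a power of $2$, that is nontrivial on $H$.
\end{lemma}

\begin{proof}
The manifold $B_C$ is a rational homology cobordism between rational homology spheres \cite{cg}. Hence the linking form vanishes on the kernel of $H_1(\partial B_C)\to H_1(B_C)$. The group $H$ is an orthogonal summand of $H_1(\partial B_C)$ with nonsingular linking form, so it is not contained in this kernel. Its image is thus a nontrivial subgroup of the $2$-primary part of the finite group $H_1(B_C)$, and some character of that part is nontrivial on it.
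\end{proof}

\subsection{Construction of the knots}\label{ssconstr}

We begin with a way of producing curves that become trivial after a single nonorientable band move.

\begin{construction}\label{conkink}
Let $R$ be a knot, and let $U$ be a small ball meeting $R$ in an unknotted arc. Introduce a kink in this arc by a Reidemeister I move. At the crossing of the kink there is a small disk $D$ meeting $R$ in two points of the same sign. The unoriented smoothing of the crossing is a nonorientable band move. It yields a knot $R'$ that misses $D$ and its nearby parallel copies, and that is isotopic to $R$ by an isotopy supported near the kink.

Take two such copies $D_1,D_2$, and join them by a short band $b$ lying in the annulus between their boundaries. Then $E_0=D_1\cup b\cup D_2$ is a disk. Its boundary also bounds a disk disjoint from $R$, namely the rest of the annulus.

Now let $g$ be a curve outside $R\cup U$ having linking number $0$ with $R$. Slide the band $b$ over $g$, using the $0$-framing, and call the resulting embedded disk $E(g)$. It is disjoint from $R'$. Let $\mu$ be the meridian generating $\pi_1(U\setminus R)\cong\Z$. With a suitable orientation, we have
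\begin{equation}\label{eqword}
\partial E(g)=\mu^2\gamma\mu^{-2}\gamma^{-1}\in\pi_1(X_R),
\end{equation}
where $\gamma$ is a based loop freely homotopic to $g$ or its inverse.
\end{construction}

\begin{construction}\label{conknot}
Let $R$ be the trefoil. Its Alexander module is $\Z[t^{\pm1}]/(t^2-t+1)$, so
\[H_1(B_R)\cong\Z[t^{\pm1}]/(t^2-t+1,\,t^2+t+1)\cong\F_4 .\]
This module is generated by the meridians of the two bands of a genus one Seifert surface. Choose a band whose meridian $g$ is nonzero in $\F_4$. The curve $g$ bounds a disk $G$ that meets this band in a cocore.

Perform Construction~\ref{conkink}, with $U$ disjoint from $G$ and with $E(g)$ disjoint from the interior of $G$. Inside $U$ and away from the kink, let $\eta_0$ be the $(3,1)$-cable of a meridian of $R$. It is unknotted and has linking number $3$ with $R$. Let $D_0$ be a disk bounded by $\eta_0$ in a small ball away from the kink. Join $D_0$ to $E(g)$ by a band in $U$ attached to $\partial D_1$, and let $\eta$ be the boundary of the resulting disk. By \eqref{eqword}, the unknotted curve $\eta$ is freely homotopic in $X_R$ to
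\begin{equation}\label{eqeta}
\mu^3\cdot\mu^2\gamma\mu^{-2}\gamma^{-1}.
\end{equation}
For a knot $J$, we define
\[P(J):=R(\eta,J),\qquad P_0(J):=R(\eta_0,J),\qquad K_J:=P(J)\,\#-P_0(J).\]
\end{construction}

\begin{lemma}\label{lemupper}
The knot $K_J$ is algebraically slice, and it satisfies $g_4(K_J)\le1$ and $\gamma_4(K_J)=1$.
\end{lemma}

\begin{proof}
The Blanchfield form of a satellite is determined by those of the pattern knot and the companion, together with the winding number \cite{lm}. Thus $P(J)$ and $P_0(J)$ have isomorphic Blanchfield forms, and $K_J$ is algebraically slice.

Cutting the chosen band of the Seifert surface along $G$ is an oriented band move, disjoint from $\eta$ and $\eta_0$. It turns $R$ into a two-component link $L$ that misses $G$. In the complement of $L$, the slide over $g$ can be undone by an isotopy across $G$. After this isotopy, $\eta$ is a band sum of $\eta_0$ with $\partial E_0$, which bounds a disk disjoint from $L$. Hence $\eta$ and $\eta_0$ are isotopic in the complement of $L$, and $L(\eta,J)=L(\eta_0,J)$. This link is obtained by one oriented band move from each of $P(J)$ and $P_0(J)$. The two knots therefore cobound a surface of genus one, and $g_4(K_J)\le1$.

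In the complement of $R'$, the curve $\eta$ is isotopic to $\eta_0$ across the disk $E(g)$. It follows that
\[R'(\eta,J)=R'(\eta_0,J)=P_0(J).\]
So one nonorientable band move turns $K_J$ into the ribbon knot $P_0(J)\#-P_0(J)$, and $K_J$ bounds a smooth M\"obius band in the $4$-ball.
\end{proof}

\begin{lemma}\label{lemlifts}
We have $H_1(B_{P(J)})\cong\F_4$, and the three lifts of the meridian of $J$ represent the three nonzero elements. In $B_{P_0(J)}$, the lifts of the meridian of $J$ are null-homologous.
\end{lemma}

\begin{proof}
As $\eta$ has linking number $3$ with $R$, the manifold $B_{P(J)}$ is obtained from $B_R$ by replacing neighborhoods of the three lifts of $\eta$ with copies of $X_J$. This does not change the first homology, and it identifies the lifts of the meridian of $J$ with those of $\eta$. By \eqref{eqeta}, one lift of $\eta$ represents $(t^2-1)[\gamma]=t[\gamma]\neq0$ in $\F_4$. The other two are its images under $t$, which permutes the nonzero elements cyclically.

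The same description applies to $P_0(J)$. The lifts of $\eta_0$ lie in the preimage of $U$, which is a ball.
\end{proof}

\subsection{The lower bound}\label{sslower}

\begin{theorem}\label{thmmain}
To every knot $J$ one can associate an algebraically slice knot $K_J$ with
\[g_4(K_J)\le 1,\qquad \gamma_4(K_J)=1,\qquad \gtop(K_J)\ge \tfrac23\,|\sigma(J)|-1 .\]
\end{theorem}

\begin{proof}
Let $K=K_J$ be as in Construction~\ref{conknot}. By Lemma~\ref{lemupper}, only the last inequality remains to be proved. Let $C$ be a concordance from $K$ to a knot $K'$. By Lemmas~\ref{lemchar} and~\ref{lemlifts}, there is a character $\psi$ of $H_1(B_C)$, of order a power of $2$, that is nontrivial on $H_1(B_{P(J)})\cong\F_4$. It takes the values $1,-1,-1$ on the three nonzero elements.

Fix a transcendental $z\in U(1)$, and set $\alpha=\alpha_{\psi,z}$ and $\beta=\alpha_{1,z}$. By (M4) and Lemma~\ref{leminv}, applied at $z$ and at $-z$, we have $\delta(K,\alpha)=\delta(K',\alpha)$ and $\delta(K,\beta)=\delta(K',\beta)$. By (M1), Corollary~\ref{corspanning} applies to $K'$, and we obtain
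\begin{equation}\label{eqKprime}
|\delta(K,\alpha)-\delta(K,\beta)|\le 3\,(2\gamma_3(K')-1).
\end{equation}

We now estimate the left-hand side from below. The knot $K$ arises from $S=R\#-R$ by two satellite operations. The first has companion $J$. The second has as companion a mirror image of $J$, whose signature function is $-\sigma_J$. The fundamental groups of both companion exteriors map into $\pi_3$, so by (M2) our representations are abelian on them.

By (M2) and Lemma~\ref{lemlifts}, the meridian of the first companion has eigenvalues $z,-z,-z$ under $\alpha$. The meridian of the second, suitably oriented, has eigenvalues $z,z,z$. Under $\beta$, both have eigenvalues $z,z,z$. Applying Lemma~\ref{lemsat} twice, we find
\[\rho_\alpha(M_K)=\rho_\alpha(M_S)+2\sigma_J(z)-2\sigma_J(-z),\qquad \rho_\beta(M_K)=\rho_\beta(M_S).\]
Tensoring with $w$ replaces $z$ by $-z$ in these formulas. Therefore
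\begin{equation}\label{eqcompare}
\delta(K,\alpha)-\delta(K,\beta)=\delta(S,\alpha)-\delta(S,\beta)-4\big(\sigma_J(z)-\sigma_J(-z)\big).
\end{equation}

The two representations induced on $M_S$ still agree on the meridian. The trefoil bounds a M\"obius band, so $\gamma_3(S)\le2$, and Corollary~\ref{corspanning} gives $|\delta(S,\alpha)-\delta(S,\beta)|\le9$. Combining this with \eqref{eqKprime} and \eqref{eqcompare}, we get
\[4\,|\sigma_J(z)-\sigma_J(-z)|-9\le 6\gamma_3(K')-3 .\]
For $z$ close to $1$, we have $\sigma_J(z)=0$ and $\sigma_J(-z)=\sigma(J)$. Hence $\gamma_3(K')\ge\frac23|\sigma(J)|-1$.
\end{proof}

\begin{example}
Let $J$ be the $(2,2N+1)$-torus knot, with $N\ge2$. Then $\gtop(K_J)\ge 4N/3-1$. In particular $K_J$ is not slice, and $g_4(K_J)=\gamma_4(K_J)=1$. The order of growth is correct. Each of $P(J)$ and $P_0(J)$ has a Seifert surface made of a fixed surface and three copies of a Seifert surface for $J$, so $\gamma_3(K_J)\le 12N+O(1)$.
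\end{example}

\begin{corollary}
Every algebraic concordance class contains a sequence of knots on which $g_4$ and $\gamma_4$ are bounded and $\gtop$ is unbounded.
\end{corollary}

\begin{proof}
Fix a knot $L$ in the class and consider the knots $L\#K_J$. Their invariants $g_4$ and $\gamma_4$ exceed those of $L$ by at most $1$. If $L\#K_J$ is concordant to $K'$, then $K_J$ is concordant to $K'\#-L$. Hence $\gtop(L\#K_J)\ge\gtop(K_J)-\gamma_3(L)$.
\end{proof}

\section{Solvable knots}

In Section~\ref{ssl2} we list the properties of von Neumann rho invariants that we need. In Section~\ref{ssdeep} we prove Theorem~\ref{thmsolvable}. The argument follows the iterated doubling method of Cochran, Harvey and Leidy \cite{chl}. The additional difficulty is that our $4$-manifold has nontrivial second homology, whose rank we cannot control.

\subsection{Von Neumann rho invariants}\label{ssl2}

The rational derived series of a group $\pi$ is defined by $\pi^{(0)}=\pi$ and $\pi^{(k+1)}=\ker\big(\pi^{(k)}\to H_1(\pi^{(k)};\Q)\big)$. Its quotients $\Gamma=\pi/\pi^{(k)}$ are poly-torsion-free-abelian (PTFA). For a PTFA group $\Gamma$, the ring $\Q\Gamma$ is an Ore domain, and we denote its skew field of fractions by $\KK(\Gamma)$.

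We write $\rho^{(2)}(M,\phi)$ for the Cheeger-Gromov invariant of a closed $3$-manifold $M$ with a homomorphism $\phi\colon\pi_1(M)\to\Gamma$. For a knot $J$, let $\rho_0(J)$ be this invariant for the abelianization of $\pi_1(M_J)$. Up to a sign convention, it is the average of $\sigma_J$ over the circle. The following facts are proved in \cite{cot,cot2,chl}, except for (iv), which is due to Cheeger and Gromov \cite{cheeger}.

\begin{enumerate}[(i)]
\item Let $V$ be a homology cobordism between $M$ and $M'$, and let $\phi\colon\pi_1(V)\to\Gamma$ with $\Gamma$ PTFA. Then $H_*(V,M';\KK(\Gamma))=0$ and $\rho^{(2)}(M,\phi)=\rho^{(2)}(M',\phi)$.
\item If $\phi\colon\pi_1(M_J)\to\Gamma$ has infinite cyclic image, then $\rho^{(2)}(M_J,\phi)=\rho_0(J)$.
\item Let $K$ be obtained from $K_0$ by satellite operations with companion $J$ along the components of an unlink. Let $\phi\colon\pi_1(M_K)\to\Gamma$, with $\Gamma$ PTFA, have abelian image on each copy of $X_J$. Then $\phi$ induces a homomorphism on $\pi_1(M_{K_0})$, and
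\[\rho^{(2)}(M_K,\phi)=\rho^{(2)}(M_{K_0},\phi)+e\,\rho_0(J),\]
where $e$ is the number of copies of $X_J$ on which $\phi$ is nontrivial.
\item For each $M$ there is a constant $C_M$ such that $|\rho^{(2)}(M,\phi)|\le C_M$ for all $\phi$.
\item Knots with Arf invariant zero are $(0)$-solvable. Applying satellite operations of winding number zero with $(k)$-solvable companions to a slice knot, along an unlink, produces a $(k+1)$-solvable knot.
\end{enumerate}

\subsection{Iterated satellites}\label{ssdeep}

We write $\A(X)=H_1(X;\Q[t^{\pm1}])$ for the rational Alexander module of a space with first homology $\Z$, and $\A(K)$ for $\A(M_K)$.

\begin{theorem}\label{thmsolvable}
For all integers $h,N\ge1$ there is an $(h)$-solvable knot $K$ with $\gamma_4(K)=1$ and $\gtop(K)\ge N$.
\end{theorem}

\begin{proof}
Let $R$ now be the stevedore knot. It is ribbon, and
\[\A(R)\cong\Q[t^{\pm1}]/\big((t-2)(2t-1)\big).\]
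Let $g$ be an unknotted curve, with linking number $0$ with $R$, that generates $\A(R)$. The Blanchfield form is nonsingular, so the self-pairing of $g$ is nonzero.

Let $S$ be the connected sum of $2N$ copies of $R$, and let $g_1,\dots,g_{2N}$ be the copies of $g$. Carry out Construction~\ref{conkink} for all the $g_i$ at a single kink of $S$, using $4N$ parallel copies of $D$. This gives disjoint disks $E(g_i)$, whose boundaries $\xi_i$ form an unlink. By \eqref{eqword}, the class of $\xi_i$ is a unit multiple of $(t^2-1)[g_i]$. Hence the $\xi_i$ generate $\A(S)$.

Given a knot $J_0$, define $J_{k+1}=R(g,J_k)$. Let $K$ be obtained from $S$ by satellite operations with companion $J_{h-1}$ along all the $\xi_i$. Let $K_0$ be the knot that results when $J_0$ is the unknot. We choose for $J_0$ a connected sum of an even number of right-handed trefoils, so many that
\begin{equation}\label{eqlarge}
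|\rho_0(J_0)|>C_{M_{K_0}}.
\end{equation}
By (v), the knot $K$ is $(h)$-solvable. The band move at the kink frees $S$ from all the disks $E(g_i)$ at once, so it turns $K$ into the ribbon knot $S$. Thus $\gamma_4(K)=1$. Satellite operations of winding number zero preserve the Alexander module and the Blanchfield form, so $K$ is algebraically slice and $\A(K)\cong\A(S)$.

Suppose that $K$ is concordant to a knot $K'$ with $\gamma_3(K')<N$, and let $V$ be the associated homology cobordism from $M_K$ to $M_{K'}$. Since $\Omega_3(S^1)=0$, the manifold $M_{K'}$ bounds a $4$-manifold $W'$ with $\pi_1(W')\cong\Z$ generated by the meridian. Set
\[W=V\cup_{M_{K'}}W',\qquad \pi=\pi_1(W),\qquad \Gamma_k=\pi/\pi^{(k+1)} .\]

For each $i$, the manifold $M_K$ contains nested exteriors $X_{J_{h-1}}\supset\dots\supset X_{J_0}$. Let $\zeta_i^k$ be the meridian of $J_{h-k}$, for $1\le k\le h$. Then $\zeta_i^1$ is parallel to $\xi_i$, and $\zeta_i^{k+1}$ is parallel to the curve $g$ in $X_{J_{h-k}}$. A knot group is normally generated by its meridian, and $g$ is null-homologous. It follows by induction that $\pi_1(X_{J_{h-k}})$ maps into $\pi^{(k)}$. Its image in $\Gamma_k$ is therefore generated by $\zeta_i^k$, and is either trivial or infinite cyclic.

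\begin{claim}\label{claimone}
For some $i$, the curve $\zeta_i^1$ is nontrivial in $\Gamma_1$.
\end{claim}

\begin{claim}\label{claimtwo}
If $k<h$ and $\zeta_i^k$ is nontrivial in $\Gamma_k$, then $\zeta_i^{k+1}$ is nontrivial in $\Gamma_{k+1}$.
\end{claim}

We first finish the argument assuming the claims. Let $\phi$ be the projection to $\Gamma_h$. On $M_{K'}$ it factors through $\pi_1(W')\cong\Z$. By (i), (ii) and the concordance invariance of $\rho_0$, we have
\[\rho^{(2)}(M_K,\phi)=\rho_0(K')=\rho_0(K)=0 .\]
On the other hand, $K$ is obtained from $K_0$ by satellite operations with companion $J_0$ along the innermost curves. By (iii), we get $\rho^{(2)}(M_{K_0},\phi)=-e\,\rho_0(J_0)$, and the claims show that $e\ge1$. This contradicts (iv) and \eqref{eqlarge}.

\medskip\noindent\underline{Proof of Claim \ref{claimone}.}
Since $\A(W')=0$, the module $\A(W)$ is the quotient of $\A(V)$ by the image $I'$ of $\A(K')$. The kernel of $\A(K)\to\A(V)$ is isotropic for the Blanchfield form, and $\dim_\Q\A(K)=4N$. So the image $I$ of this map has dimension at least $2N$. It is annihilated by $(t-2)(2t-1)$.

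Suppose that all the $\xi_i$ vanish in $\A(W)$. Then $I\subseteq I'$. For $a=2$ or $a=1/2$, the kernel of $t-a$ on $I'$ has dimension at least $N$, and hence so does its cokernel. As $I'$ is a quotient of $\A(K')$, the same is true of the cokernel of $t-a$ on $\A(K')$.

If $T$ is a Seifert matrix for $K'$, this means that $2T-T^{\mathsf T}$ or $T-2T^{\mathsf T}$ has corank at least $N$. Modulo $3$, both matrices equal $\pm(T+T^{\mathsf T})$. Therefore the first homology of the double branched cover of $K'$ needs at least $N$ generators. But this group is presented by the Gordon-Litherland form of any spanning surface \cite{gl}, so it has a set of $\gamma_3(K')<N$ generators. This is a contradiction. Hence some $\xi_i$ is nonzero in $\A(W)=H_1(\pi^{(1)};\Q)$, that is, it does not lie in $\pi^{(2)}$.

\medskip\noindent\underline{Proof of Claim \ref{claimtwo}.}
Write $\Gamma=\Gamma_k=\Gamma'\rtimes\langle t\rangle$, where $t$ generates the image of $\pi_1(W')$ and $\Gamma'$ is the kernel of $\Gamma\to\Z$. Set $\KK=\KK(\Gamma)$ and $\zeta=\zeta_i^k\in\Gamma'$.

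By (i) and excision, $H_2(W;\KK)\cong H_2(W';\Q(t))\otimes_{\Q(t)}\KK$. Choose a basis $e_1,\dots,e_m$ consisting of classes in $H_2(W';\Q[t^{\pm1}])$. Their intersection matrix $A$ has entries in $\Q[t^{\pm1}]$. It is invertible over $\Q(t)$, because $H_*(M_{K'};\Q(t))=0$.

Let $y=\zeta_i^{k+1}$, and let $y'$ be a parallel copy. Inside $X_{J_{h-k}}$, these curves bound chains $d$ and $d'$ with coefficients in $\Q(\zeta)\subset\KK$. The intersection of $d$ with $y'$ is $r(\zeta)$, where the rational function $r$ represents the Blanchfield self-pairing of $g$. In particular, $r$ is not a Laurent polynomial.

Suppose that $y$ is trivial in $\Gamma_{k+1}$. Then it vanishes in $H_1(\pi^{(k+1)};\Q)=H_1(W;\Q\Gamma)$, so $y$ and $y'$ bound $\Q\Gamma$-chains $c$ and $c'$ in $W$. Consider the classes $x=c-d$ and $x'=c'-d'$ in $H_2(W;\KK)$. Pushing $d$ and $d'$ to different depths in a collar of $\partial W$ shows that
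\[x\cdot x'=c\cdot c'\pm r(\zeta),\qquad c\cdot c'\in\Q\Gamma .\]
The chains $d$ and $d'$ miss $W'$, so the numbers $x\cdot e_j=c\cdot e_j$ and $e_l\cdot x'=e_l\cdot c'$ lie in $\Q\Gamma$. Expanding in the basis, we also have
\[x\cdot x'=\sum_{j,l}(x\cdot e_j)\,(A^{-1})_{jl}\,(e_l\cdot x').\]
Thus $r(\zeta)$ belongs to the subring of $\KK$ generated by $\Q\Gamma$ and $\Q(t)$.

Embed $\KK$ in the skew field $\KK(\Gamma')((t))$ of twisted Laurent series. The series with coefficients in $\Q\Gamma'$ form a subring, which contains both $\Q\Gamma$ and $\Q(t)$. As $r(\zeta)\in\KK(\Gamma')$ is a constant series, it follows that $r(\zeta)\in\Q\Gamma'$.

Write $r=p/q$ with $p$ and $q$ Laurent polynomials, so that $q(\zeta)\,r(\zeta)=p(\zeta)$ in $\Q\Gamma'$. The element $\zeta$ has infinite order, and $\Q[\zeta^{\pm1}]$ is a direct summand of $\Q\Gamma'$ as a left $\Q[\zeta^{\pm1}]$-module. Projecting onto this summand shows that $q$ divides $p$. Then $r$ is a Laurent polynomial, which is a contradiction.
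\end{proof}

\begin{remark}
The proof of Theorem~\ref{thmsolvable} gives no bound on the orientable $4$-genus that is independent of $N$. We do not know whether $\gtop$ is unbounded on $(h)$-solvable knots of $4$-genus one when $h\ge2$.
\end{remark}

\end{document}
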